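\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.6cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HP}{\mathbb{HP}^3}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}\raggedbottom

\title[Optimal width estimate and uniqueness]{Harmonic Lagrangian extensions: uniqueness and the optimal width estimate in Half-Pipe space}
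\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous vector field $X$ on the circle bounds a mean surface in Half-Pipe space, and this surface defines a harmonic Lagrangian extension $\HL(X)$ of $X$ to the hyperbolic plane. We prove that this extension is unique, with no assumption on its $\dbar$-derivative. We then determine the best constant $C_*$ in the inequality $\lVert\dbar\HL(X)\rVert_\infty\le C_*\,\omega(X)$, where $\omega(X)$ is the width of the convex hull, and we construct an extremal vector field. The constant is an explicit integral, with $0.833<C_*<0.835$; the previous bound was $6$.

Finally, we show that the width function and $\dbar\HL(X)$ have comparable $L^p$ norms exactly when $p>1$. The case $p=2$ proves a conjecture of Diaf on Weil--Petersson vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three aims:
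\begin{enumerate}
\item To prove that a continuous vector field on the circle has only one harmonic Lagrangian extension to $\HH$.
\item To find the best constant with which the Half-Pipe width of a vector field controls the $\dbar$-derivative of this extension.
\item To decide for which exponents $p$ these two quantities have the same integrability, and so to characterize Weil--Petersson vector fields by their width.
\end{enumerate}

\subsection{Motivation from Half-Pipe geometry}

Write a continuous vector field on $\Sone$ as $X(z)=iz\phi_X(z)$. The graph of $\phi_X$ is a curve at infinity of Half-Pipe space $\HP\cong\mathbb{D}^2\times\mathbb{R}$, and two objects are attached to it.

The first is its convex hull. The thickness of the hull along the fibers is a function $w_X$ on $\HH$, whose supremum $\omega(X)$ is the \emph{width} of $X$. The width is finite exactly when $X$ is Zygmund \cite{Dia23}.

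The second is the mean surface that the curve bounds, constructed by Barbot and Fillastre \cite{BF}. Diaf \cite{Dia25} showed that this surface defines a harmonic Lagrangian vector field $\HL(X)$ extending $X$. He also identified $\HL(X)$ with the infinitesimal Douady--Earle extension studied in \cite{Ear,RC,FH}. The principal curvatures of the surface are $\pm\lambda_X$, where
\[
\lambda_X:=\lVert\dbar\HL(X)\rVert:\HH\to[0,+\infty).
\]

Theorem 1.6 of \cite{Dia25} states that $\HL(X)$ is the only harmonic Lagrangian extension of a Zygmund field $X$ \emph{with bounded $\dbar$-derivative}, and that
\begin{equation}\label{eq:diaf}
\tfrac16\lVert\dbar\HL(X)\rVert_\infty\le\omega(X)\le2\lVert\dbar\HL(X)\rVert_\infty .
\end{equation}
These are infinitesimal counterparts of Seppi's estimates for maximal surfaces in Anti-de Sitter space \cite{Sep}. Throughout, we quote \cite{Dia25} from its arXiv version of August 2024.

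\subsection{Harmonic Lagrangian extension}

Li and Tam \cite{LT} found distinct harmonic self-maps of $\HH$ with the same boundary values. For this reason, it is suggested in \cite[Section 1.5]{Dia25} that uniqueness may fail when the $\dbar$-derivative is unbounded. Our first result shows that it does not.

\begin{theorem}\label{thm:unique}
Let $X$ be a continuous vector field on $\Sone$.
\begin{enumerate}
\item In both the Klein and the Poincar\'e model, $\HL(X)$ is the only harmonic Lagrangian vector field that extends continuously to $X$.
\item In the Poincar\'e model, $\HL(X)$ is the only harmonic vector field that extends continuously to $X$.
\end{enumerate}
\end{theorem}

\subsection{Zygmund vector fields}

To state the optimal form of the left inequality in \eqref{eq:diaf}, set
\[
b=\arcsinh 1=0.88137\ldots,\qquad k_0(t)=\sqrt{\tfrac12\sinh t}.
\]
For $t\ge b$, define
\begin{equation}\label{eq:k}
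k(t)=\min\bigl\{k_0(r)+n\cosh y\ \big|\ r\ge b,\ y\ge0,\ n\in\{0,1,2,\dots\},\ r+2ny=t\bigr\},
\end{equation}
and put
\begin{equation}\label{eq:Cstar}
C_*=\frac{24}{\pi}\int_b^{\infty}k(t)\,\frac{\sinh t}{\cosh^4t}\,dt .
\end{equation}
We will check that $0.833<C_*<0.835$. The following is our main result.

\begin{theorem}\label{thm:optimal}
Let $X$ be a continuous vector field on $\Sone$.
\begin{enumerate}
\item We have
\[
\lVert\dbar\HL(X)\rVert_\infty\le C_*\,\omega(X).
\]
The constant is optimal: equality holds for an explicit Zygmund vector field $X_*$ of width $1$.
\item At every point of $\HH$ we have $\lambda_X\le\frac3\pi\,w_X$, and the constant $\frac3\pi$ is optimal.
\end{enumerate}
\end{theorem}

The second item replaces the constant $6$ in \cite[Proposition 7.1]{Dia25}. For the right inequality in \eqref{eq:diaf}, we do not obtain the exact constant. We show that $2$ is not optimal, but that it cannot be lowered by more than five percent.

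\begin{theorem}\label{thm:reverse}
The smallest constant $K_*$ such that $\omega(X)\le K_*\lVert\dbar\HL(X)\rVert_\infty$ for all continuous $X$ satisfies $1.9<K_*<2$.
\end{theorem}

\subsection{Weil--Petersson vector fields}

A vector field $X$ is \emph{Weil--Petersson} if $\phi_X\in H^{3/2}(\Sone)$. This is known to be equivalent to $\lambda_X\in L^2(\HH)$; see \cite[Remark 7.10]{Dia25}, and \cite[Section 1.5]{DMSST} for the formulation by renormalized area given in the published version of \cite{Dia25}. The nonlinear analogue, for maximal surfaces, is proved in \cite{DMSST}.

Motivated by Bishop's theorem on convex hulls in $\mathbb{H}^3$ \cite{Bis}, Diaf conjectured in the same remark that $w_X\in L^2(\HH)$ for every Weil--Petersson field. We prove this, and determine the full range of exponents. All norms are taken with respect to hyperbolic area.

\begin{theorem}\label{thm:Lp}
Let $X$ be a continuous vector field on $\Sone$.
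\begin{enumerate}
\item For $1<p<\infty$,
\[
\frac\pi3\,\lVert\lambda_X\rVert_p\le\lVert w_X\rVert_p\le\frac{2p}{p-1}\,(6p)^{1/p}\,\lVert\lambda_X\rVert_p .
\]
The order $(p-1)^{-1}$ of the last constant as $p\to1$ cannot be improved.
\item $X$ is Weil--Petersson if and only if $w_X\in L^2(\HH)$.
\item For $0<p\le1$, we have $w_X\in L^p(\HH)$ if and only if $X$ is a Killing field. On the other hand, $\lambda_X\in L^1(\HH)$ for every smooth $X$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

Most of the work goes into Theorem \ref{thm:optimal}(1). At the center of the disk, $\lambda_X$ is three times the modulus of the second Fourier coefficient of $\phi_X$. Since the width is a seminorm, averaging reduces the problem to functions with the symmetries of $\sin2\theta$. Such a function is encoded by a \emph{profile} $h:\mathbb{R}\to\mathbb{R}$.

If the width is at most $1$ along an axis of symmetry, then $h\le k_0$ on $(0,\infty)$ and $h(t+2y)\le h(t)+\cosh y$. Chaining these inequalities, as in McShane's construction of maximal Lipschitz extensions, gives $h\le k$ on $[b,\infty)$. This proves the estimate.

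For optimality, we must show that the field with profile $k$ has width at most $1$ at \emph{every} point, although only points of the axes were used to define it. We do this with two explicit families of planes, one for points near the axes and one for points far from them.

Theorem \ref{thm:unique} follows from two short integration arguments. Theorems \ref{thm:reverse} and \ref{thm:Lp} rest on a formula that recovers $\phi_X$ by integrating a holomorphic quadratic differential along geodesic rays.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and gives a formula for $\HL(X)$. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique}, and Theorem \ref{thm:optimal} in Section \ref{sec:optimal}. Section \ref{sec:reg} contains the proofs of Theorems \ref{thm:reverse} and \ref{thm:Lp}.

\section{Preliminaries}\label{sec:prelim}

We write $\mathbb{D}^2$ for the Klein model of $\HH$, with coordinate $\eta=(\eta_1,\eta_2)$, and $\mathbb{B}^2$ for the Poincar\'e model, with coordinate $z$. Let $(\rho,\theta)$ be geodesic polar coordinates about the center $o$, so that $\eta=\tanh(\rho)\,e^{i\theta}$ and $z=\tanh(\rho/2)\,e^{i\theta}$. We regard $\phi=\phi_X$ as a function of $\theta$, with Fourier coefficients $\hat\phi(n)$. The field $X$ is Killing exactly when $\phi$ is the restriction of an affine function.

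\subsection{The width}

On $\overline{\mathbb{D}^2}$, let $\phi^+$ be the infimum of the affine functions that are at least $\phi$ on $\Sone$. Let $\phi^-$ be the supremum of those that are at most $\phi$ on $\Sone$. Then
\[
w_X(\eta)=\frac{\phi^+(\eta)-\phi^-(\eta)}{\sqrt{1-|\eta|^2}},\qquad \omega(X)=\sup_{\mathbb{D}^2}w_X .
\]
The following properties are immediate from the definition.
\begin{itemize}
\item For fixed $\eta$, the map $\phi\mapsto w_X(\eta)$ is a seminorm that vanishes on affine functions.
\item Replacing $\phi$ by $\pm\phi\circ T$, with $T\in\mathrm{O}(2)$, replaces $w_X$ by $w_X\circ T$.
\item If $\mu$ is a probability measure on $\Sone$ with barycenter $0$, then
\begin{equation}\label{eq:jensen}
\min\phi\le\phi^-(0)\le\int\phi\,d\mu\le\phi^+(0)\le\max\phi .
\end{equation}
\end{itemize}

\subsection{Mean surfaces and harmonic Lagrangian vector fields}

Let $\J$ be the complex structure of $\HH$, $\Delta$ its Laplacian, and $\overline\Delta$ the rough Laplacian on vector fields. We use the following known facts.
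\begin{enumerate}
\item[(F1)] A vector field $V$ on $\HH$ is harmonic if and only if $\overline\Delta V=V$. It is harmonic Lagrangian if and only if $V=\J\grad u$ for some $u$ with $\Delta u=2u$ \cite[Corollary 4.5 and Theorem 1.3]{Dia25}.
\item[(F2)] There is exactly one solution $u_X$ of $\Delta u=2u$ such that $u/\cosh\rho$ extends continuously to $\phi_X$ on $\Sone$ \cite{BF}. Its graph is the mean surface, and $\HL(X):=\J\grad u_X$.
\item[(F3)] In $\mathbb{B}^2$ we have $\lambda_X=|\partial_{\bar z}\HL(X)|$. For every orientation-preserving isometry $\gamma$, we have $\lambda_{\gamma_*X}=\lambda_X\circ\gamma^{-1}$ and $w_{\gamma_*X}=w_X\circ\gamma^{-1}$ \cite[Sections 4.2, 5.3 and 7]{Dia25}.
\end{enumerate}

\subsection{A formula for the extension}

The next lemma is the series form of formulas of Reich and Chen \cite{RC}. We include a proof to fix the constants.

\begin{lemma}\label{lem:formula}
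Let $H$ be the Euclidean harmonic extension of $\phi=\phi_X$ to $\mathbb{B}^2$. Then
\begin{equation}\label{eq:HL}
\HL(X)=izH+i(1-|z|^2)H_{\bar z}+\tfrac i2(1-|z|^2)^2\,\bar zH_{\bar z\bar z},
\end{equation}
and this field extends continuously to $X$ in both models. Moreover,
\begin{equation}\label{eq:q}
\lambda_X(z)=(1-|z|^2)^2|q_X(z)|,\qquad\text{where}\quad q_X(z)=\frac12\sum_{n\ge2}(n^3-n)\hat\phi(n)z^{n-2}.
\end{equation}
In particular, $\lambda_X(o)=3|\hat\phi(2)|$.
\end{lemma}

\begin{proof}
Let $r=|z|$, so that $\cosh\rho=\frac{1+r^2}{1-r^2}$, and set $u=H\cosh\rho+rH_r$. The functions $H$ and $rH_r$ are harmonic, and $\Delta\cosh\rho=2\cosh\rho$. Hence
\[
\Delta u=2H\cosh\rho+2\,\frac{(1-r^2)^2}{4}\,\frac{4r}{(1-r^2)^2}\,H_r=2u .
\]
For $j=1,2$, the quantity $(1-r)^j|\nabla^jH|$ tends to $0$ uniformly as $r\to1$. Indeed, it is bounded by a multiple of $\lVert\phi\rVert_\infty$, and the claim is clear for trigonometric polynomials. So $u=u_X$ by (F2).

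Expanding $\J\grad u=\frac i2(1-|z|^2)^2u_{\bar z}$ gives \eqref{eq:HL}, and the right side tends to $iz\phi(z)$ on $\Sone$. The map $z\mapsto\eta=2z/(1+|z|^2)$ is smooth on the closed disk and is the identity on $\Sone$, so the same limit holds in $\mathbb{D}^2$. Differentiating \eqref{eq:HL}, we get
\[
\partial_{\bar z}\HL(X)=\tfrac i2(1-|z|^2)^2\bigl(3H_{\bar z\bar z}+\bar zH_{\bar z\bar z\bar z}\bigr)=i(1-|z|^2)^2\,\overline{q_X}.\qedhere
\]
\end{proof}

\section{Uniqueness of extension}\label{sec:unique}

The second part of the proof uses the relation between harmonic vector fields and holomorphic quadratic differentials. This relation is known, see Sharma and Weiss \cite{SW}, and we recall the computation.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:formula}, $\HL(X)$ extends continuously to $X$. Only uniqueness remains.

(1) Let $V=\J\grad u$, with $\Delta u=2u$, extend continuously to $X$. The angle $\theta$ is the same in both models. So in either case $d\theta(V)\to\phi_X(\theta)$ uniformly as $\rho\to\infty$. Since $\J\partial_\rho=\partial_\theta/\sinh\rho$, we have
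\[
d\theta(V)=\frac{\partial_\rho u}{\sinh\rho}.
\]
Given $\varepsilon>0$, there is therefore $\rho_0$ such that $|\partial_\rho u-\phi_X\sinh\rho|\le\varepsilon\sinh\rho$ for $\rho\ge\rho_0$. Integrating from $\rho_0$, we obtain
\[
|u-\phi_X\cosh\rho|\le\varepsilon\cosh\rho+C_\varepsilon ,
\]
with $C_\varepsilon$ independent of $\rho$ and $\theta$. Thus $u/\cosh\rho\to\phi_X$ uniformly, and $u=u_X$ by (F2).

(2) Write the metric of $\mathbb{B}^2$ as $e^{2f}|dz|^2$, so that $4f_{z\bar z}=e^{2f}$. For a vector field $W:\mathbb{B}^2\to\mathbb{C}$, we have $\nabla_{\bar z}W=W_{\bar z}$ and $\nabla_zW=W_z+2f_zW$. Hence
\[
\overline\Delta W=2e^{-2f}(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)W=4e^{-4f}\,\partial_z\bigl(e^{2f}W_{\bar z}\bigr)+W .
\]
So $W$ is harmonic if and only if $W_{\bar z}=(1-|z|^2)^2\,\overline q$ for some holomorphic function $q=\sum c_nz^n$.

Let $V$ be a harmonic field that extends continuously to $X$, and take $W=V-\HL(X)$. For $n\ge0$ and $r<1$, Stokes' formula gives
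\[
\frac1{2i}\oint_{|z|=r}Wz^n\,dz=\overline{c_n}\int_{|z|<r}(1-|z|^2)^2|z|^{2n}\,dx\,dy .
\]
The left side tends to $0$ as $r\to1$, so $c_n=0$ for all $n$. Then $W$ is holomorphic with zero boundary values, and $W=0$.
\end{proof}

\begin{remark}
Two natural strengthenings are false.
\begin{enumerate}
\item No boundary point can be exempted. Taking for $H$ in \eqref{eq:HL} the Poisson kernel with pole at $1$ gives a nonzero harmonic Lagrangian field that tends to $0$ at every point of $\Sone\setminus\{1\}$.
\item Item (2) fails in the Klein model. The field $V(z)=z$ on $\mathbb{B}^2$ is harmonic, and its image in $\mathbb{D}^2$ extends continuously by $0$.
\end{enumerate}
\end{remark}

\section{The optimal estimate}\label{sec:optimal}

In this section we prove Theorem \ref{thm:optimal}. By (F3) and Lemma \ref{lem:formula}, any point of $\HH$ can be moved to $o$. After a rotation, we may further assume that
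\begin{equation}\label{eq:functional}
\lambda_X(o)=\Lambda(\phi_X),\qquad\text{where}\quad\Lambda(\phi):=\frac3{2\pi}\int_0^{2\pi}\phi(\theta)\sin2\theta\,d\theta .
\end{equation}
Without this rotation, we still have $\lambda_X(o)\ge\Lambda(\phi_X)$.

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(2)]
The measures $\mu_\pm=\frac12\max(\pm\sin2\theta,0)\,d\theta$ are probability measures with barycenter $0$. By \eqref{eq:jensen},
\[
\Lambda(\phi_X)=\frac3\pi\Bigl(\int\phi_X\,d\mu_+-\int\phi_X\,d\mu_-\Bigr)\le\frac3\pi\,w_X(o).
\]
For optimality, take continuous functions $\phi_j$ with $|\phi_j|\le1$ that converge almost everywhere to the sign of $\sin2\theta$. Their width at $o$ is at most $2$, while $\Lambda(\phi_j)\to6/\pi$.
\end{proof}

\subsection{Symmetric vector fields}

For $t>0$, define $\tau(t)>0$ by $\sinh t\,\sinh\tau(t)=1$. Then $\tau$ is a decreasing involution with fixed point $b$. We have $\tau'(t)=-1/\sinh t$, so $\tau$ is convex.

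\begin{defi}
A continuous vector field $X$ is \emph{symmetric} if $\phi=\phi_X$ satisfies $\phi(-\theta)=-\phi(\theta)$ and $\phi(\frac\pi2-\theta)=\phi(\theta)$. Its \emph{profile} is the function $h:\mathbb{R}\to\mathbb{R}$ given by
\[
h(t)=\phi(\theta)\cosh t,\qquad\text{where }\theta\in(0,\pi)\text{ and }(\cos\theta,\sin\theta)=\Bigl(\tanh t,\frac1{\cosh t}\Bigr).
\]
\end{defi}

Since $\cot\theta=\sinh t$, the symmetries of $\phi$ become
\begin{equation}\label{eq:sym}
h(-t)=-h(t),\qquad h(t)=\sinh t\cdot h(\tau(t))\quad\text{for }t>0.
\end{equation}
The range $0<\theta\le\frac\pi4$ corresponds to $t\ge b$. Every continuous function on $[b,\infty)$ that is $o(\cosh t)$ at infinity extends by \eqref{eq:sym} to the profile of a symmetric field. A change of variables gives
\begin{equation}\label{eq:Lambda}
\Lambda(\phi)=\frac{12}\pi\int_0^{\pi/4}\phi(\theta)\sin2\theta\,d\theta=\frac{24}\pi\int_b^\infty h(t)\,\frac{\sinh t}{\cosh^4t}\,dt .
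\end{equation}

We parametrize $\mathbb{D}^2$ by
\[
\eta(m,s)=\Bigl(\tanh m,\frac{\tanh s}{\cosh m}\Bigr),\qquad(m,s)\in\mathbb{R}^2 .
\]
Here $s$ is the signed distance to the horizontal diameter. Call a pair $(E,c)$ \emph{admissible} if $E$ is a linear combination of $\cosh$ and $\sinh$, $c$ is a real number, and $|h-c|\le E$ on $\mathbb{R}$.

\begin{lemma}\label{lem:width}
If $X$ is symmetric, then
\[
w_X(\eta(m,s))=\inf\bigl\{(E_1(m)+E_2(m))\cosh s+(c_1-c_2)\sinh s\bigr\},
\]
where the infimum is over admissible pairs $(E_1,c_1)$ and $(E_2,c_2)$.
\end{lemma}

\begin{proof}
Let $\ell(\eta)=\alpha+\beta\eta_1+c\eta_2$ and $E=\alpha\cosh+\beta\sinh$. At the points $(\tanh t,\pm1/\cosh t)$ of $\Sone$, the inequality $\ell\ge\phi$ reads $E(t)\pm c\ge\pm h(t)$. So $\ell\ge\phi$ on $\Sone$ if and only if $(E,c)$ is admissible. At $\eta=\eta(m,s)$, we have
\[
\frac{\ell(\eta)}{\sqrt{1-|\eta|^2}}=E(m)\cosh s+c\sinh s .
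\]
Finally, $\phi^-(\eta_1,\eta_2)=-\phi^+(\eta_1,-\eta_2)$ because $\phi$ is odd.
\end{proof}

\begin{prop}\label{prop:upper}
If $X$ is symmetric and $\omega(X)\le1$, then its profile satisfies $h\le k$ on $[b,\infty)$.
\end{prop}

\begin{proof}
For an admissible pair $(E,c)$, we have
\[
h(m+y)-h(m-y)\le E(m+y)+E(m-y)=2E(m)\cosh y .
\]
By Lemma \ref{lem:width} with $s=0$, the infimum of $2E(m)$ is $w_X(\eta(m,0))\le1$. Hence
\begin{equation}\label{eq:step}
h(t)-h(t')\le\cosh\frac{t-t'}2\qquad\text{for all }t,t'.
\end{equation}
Let $t>0$ and $\sigma=\sinh t$, and take $t'=-\tau(t)$. By \eqref{eq:sym}, the left side of \eqref{eq:step} is $(1+\sigma^{-1})h(t)$. Since $\cosh(t+\tau(t))=\sigma+\sigma^{-1}+1$, the right side is $(1+\sigma)/\sqrt{2\sigma}$. Therefore $h\le k_0$ on $(0,\infty)$. Applying \eqref{eq:step} $n$ times now gives $h(r+2ny)\le k_0(r)+n\cosh y$.
\end{proof}

\subsection{The extremal profile}

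With $\sigma=\sinh t$, we have
\[
k_0'(t)=\tfrac12\sqrt{\tfrac12(\sigma+\sigma^{-1})}.
\]
So $k_0'\ge\frac12$ and $k_0'\circ\tau=k_0'$. The function $k_0$ is concave on $[0,b]$ and strictly convex on $[b,\infty)$, and it satisfies the second identity in \eqref{eq:sym}. We note that $\cosh b=\sqrt2$, $\sinh2b=2\sqrt2$ and $\sinh3b=7$. Set
\[
\kappa=\frac{k_0(b)}{b}=0.80227\ldots,\qquad
\Theta(x)=\begin{cases}2k_0(x)=\sqrt{2\sinh x},&0\le x\le b,\\ \cosh x,&x\ge b.\end{cases}
\]
Since $\cosh^2x-2\sinh x=(1-\sinh x)^2$, we have $\Theta(x)<\cosh x$ for $x<b$.

Only integers $n\le k_0(t)$ matter in \eqref{eq:k}. So the minimum is attained, and $k$ is continuous. Clearly $k\le k_0$, and the convexity of $\cosh$ gives
\begin{equation}\label{eq:chain}
k(t+2ny)\le k(t)+n\cosh y\qquad(t\ge b,\ y\ge0,\ n\ge0).
\end{equation}

\begin{lemma}\label{lem:k}
The function $k$ has the following properties.
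\begin{enumerate}
\item[(a)] $k(t+2x)\le k(t)+\Theta(x)$ for all $t\ge b$ and $x\ge0$.
\item[(b)] $k=k_0$ on $[b,3b]$, and all difference quotients of $k$ lie in $[\frac12,\frac54]$.
\item[(c)] $k(t)\le\kappa t$ for $t\ge b$, and $k(t)\le\kappa t-0.12$ for $t\ge2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\ge b$ this is \eqref{eq:chain}. For $x\le b$, we first show that
\begin{equation}\label{eq:short}
k(r+2x)\le k_0(r)+2k_0(x)\qquad\text{for all }r\ge b.
\end{equation}
Fix $T\ge3b$, and let $\psi(x)=k_0(T-2x)+2k_0(x)$ on $[0,b]$. Then
\[
\psi'(x)=2k_0'(\tau(x))-2k_0'(T-2x),
\]
and both arguments are at least $b$. So $\psi'(x)$ has the sign of $\tau(x)+2x-T$. This is a convex function of $x$, and it is nonpositive at $x=b$. Hence $\psi$ first increases and then decreases, and
\[
\psi(x)\ge\min\{k_0(T),\ k_0(T-2b)+\cosh b\}\ge k(T).
\]
This proves \eqref{eq:short} when $r+2x\ge3b$. For $T=3b$, the minimum above is $k_0(3b)$, because $\sqrt{7/2}<3/\sqrt2$. So when $r+2x\le3b$, the convexity of $k_0$ gives
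\[
k_0(r+2x)-k_0(r)\le k_0(3b)-k_0(3b-2x)\le2k_0(x),
\]
and \eqref{eq:short} holds again.

Now let $(r,n,y)$ realize the minimum defining $k(t)$. By \eqref{eq:short} and \eqref{eq:chain},
\[
k(t)+\Theta(x)\ge k(r+2x)+n\cosh y\ge k(t+2x).
\]

(b) Let $(r,n,y)$ realize the minimum defining $k(t)$. If $n\ge1$, then $y\ge b$. Otherwise (a) would give $k(t)\le k_0(r)+n\Theta(y)<k(t)$. In particular $n=0$ for $t<3b$, so $k=k_0$ on $[b,3b]$.

For $t>b$, decrease $y$ if $n\ge1$, and decrease $r$ if $n=0$. This shows that the lower left Dini derivative of $k$ at $t$ is at least $\frac12\sinh y\ge\frac12$ in the first case, and at least $k_0'(t)\ge\frac12$ in the second.

Next, \eqref{eq:chain} forces $k(r)=k_0(r)$. We claim that this implies $\sinh r<12$. If $\sinh r\ge12$, then $r-2>b$ and $k_0(r)\ge\sqrt6$. Since $\sinh(r-2)\le e^{-2}\sinh r$ and $(1-e^{-1})\sqrt6>1.548>\cosh1$, we would get
\[
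k(r)\le k_0(r-2)+\cosh1\le e^{-1}k_0(r)+\cosh1<k_0(r).
\]
This proves the claim. Increasing $r$, we see that the upper right Dini derivative of $k$ at $t$ is at most $k_0'(r)\le\frac12\sqrt{145/24}<\frac54$. As $k$ is continuous, (b) follows.

(c) On $[b,2b]$, the first inequality follows from the convexity of $k_0$, since $k_0(b)=\kappa b$ and $k_0(2b)<2\kappa b$. It remains to prove the second. By (a), $k(t+2b)\le k(t)+2\kappa b$, so it suffices to consider $t\in[2b,4b]$. We bound $k$ by $k_0$ on $[2b,3.1]$, and by
\[
\tilde k(t)=k_0(1.3)+\cosh\tfrac{t-1.3}2
\]
on $[3.1,4b]$. Both bounds are convex, so only the endpoints need to be checked:
\[
\begin{array}{c|ccc}
t&2b&3.1&4b\\\hline
k_0(t)&1.189\ldots&2.353\ldots&\\
\tilde k(t)&&2.354\ldots&2.607\ldots\\
\kappa t-0.12&1.294\ldots&2.367\ldots&2.708\ldots
\end{array}
\]
This completes the proof.
\end{proof}

\begin{defi}
We denote by $X_*$ the symmetric vector field whose profile equals $k$ on $[b,\infty)$.
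\end{defi}

The field $X_*$ is continuous because $k\le k_0$. Until the end of Section \ref{sec:optimal}, $h$ denotes its profile. Put $a=\tau(3b)=\arcsinh\frac17$. By \eqref{eq:sym} and Lemma \ref{lem:k}(b),
\begin{equation}\label{eq:hfacts}
\begin{gathered}
0\le h\le k_0\ \text{ on }[0,\infty),\qquad h=k_0\ \text{ on }[a,3b],\\
h(t)\ge\sqrt{7/2}\,\sinh t\ \text{ on }[0,a].
\end{gathered}
\end{equation}

\begin{prop}\label{prop:h}
The profile $h$ of $X_*$ satisfies:
\begin{enumerate}
\item[(i)] $h(t)-h(t')\ge\frac12(t-t')$ for $t\ge t'$;
\item[(ii)] $h(t)-h(t')\le\Theta\bigl(\frac{t-t'}2\bigr)$ for $t\ge t'$;
\item[(iii)] $|h(t)-h(m)|\le\frac54|t-m|$ for $m\ge\frac34$ and all $t\in\mathbb{R}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $h$ is odd, continuous, and locally Lipschitz away from $0$. On $[a,\infty)$, we have $h'\ge\frac12$ almost everywhere, by \eqref{eq:hfacts} and Lemma \ref{lem:k}(b). Almost everywhere on $(0,a)$,
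\[
h'(t)=\cosh t\cdot k(\tau(t))-k'(\tau(t))\ge\sqrt{7/2}-\tfrac54>\tfrac12 .
\]

(ii) Put $x=\frac{t-t'}2$. As $h$ is odd, there are four cases.

\emph{Case 1: $t'\le0\le t$.} Write $t=x+y$ and $-t'=x-y$, and put $Y=\cosh y\in[1,\cosh x]$. Then
\[
(h(t)-h(t'))^2\le\bigl(k_0(x+y)+k_0(x-y)\bigr)^2=Y\sinh x+\sqrt{\cosh^2x-Y^2}.
\]
By the Cauchy--Schwarz inequality, the right side is at most $\cosh^2x$. If $0<x\le b$, its derivative in $Y$ is at most $\sinh x-1/\sinh x\le0$. In that case it is bounded by its value $2\sinh x$ at $Y=1$.

\emph{Case 2: $0\le t'<t\le b$.} The function $h/\sinh=k\circ\tau$ is decreasing on $(0,b]$, and $h\le k_0$. Therefore
\[
h(t)-h(t')\le\frac{\sinh t-\sinh t'}{\sqrt{2\sinh t}}\le\sqrt{\frac{\sinh t-\sinh t'}{2}}=\sqrt{\cosh\tfrac{t+t'}2\,\sinh x}\le\Theta(x).
\]

\emph{Case 3: $0\le t'\le b\le t$.} By \eqref{eq:hfacts} and the concavity of $k_0$ on $[0,b]$, we have $h(t')\ge\kappa t'$. If $x\le b$, Lemma \ref{lem:k}(c) gives
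\[
h(t)-h(t')\le2\kappa x\le2k_0(x).
\]
If $x\ge b$, then $t\ge2b$, and Lemma \ref{lem:k}(c) gives $h(t)-h(t')\le2\kappa x-0.12$. This is at most $\cosh x$, because
\[
\min_x\,(\cosh x-2\kappa x)=\sqrt{1+4\kappa^2}-2\kappa\arcsinh(2\kappa)=-0.117\ldots
\]

\emph{Case 4: $b\le t'\le t$.} This is Lemma \ref{lem:k}(a).

(iii) Let $D(t)=\frac54t-h(t)$. On $[a,b]$ we have $h'=k_0'\le k_0'(3b)<1$. Together with Lemma \ref{lem:k}(b), this shows that $D$ is nondecreasing on $[a,\infty)$ and on $(-\infty,-a]$. On $[-a,a]$,
\[
|D|\le\max\{\tfrac54a,\ k_0(a)\}=\tfrac1{\sqrt{14}}<0.27<0.296\ldots=D(\tfrac34).
\]
So for $m\ge\frac34$, we have $D(t)\le D(m)$ when $t\le m$, and $D(t)\ge D(m)$ when $t\ge m$. Since $h$ is increasing, this is (iii).
\end{proof}

\subsection{The width of the extremal vector field}

\begin{prop}\label{prop:extremal}
We have $\omega(X_*)\le1$.
\end{prop}

\begin{proof}
The function $w_{X_*}$ is invariant under the reflections in the lines $\theta=0$ and $\theta=\frac\pi4$. So it suffices to bound it on the sector $0\le\eta_2\le\eta_1$. This sector consists of the points $\eta(m,s)$ with $s\ge0$ and $\sinh m\ge\tanh s$. We apply Lemma \ref{lem:width} in two ranges of $s$.

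\medskip
\emph{Step 1: $0\le s\le1.4$.} Let
\begin{align*}
E_1(t)&=\tfrac12\cosh(t-m+s),&c_1&=\sup\,(h-E_1),\\
E_2(t)&=\tfrac12\cosh(t-m-s),&c_2&=\inf\,(h+E_2).
\end{align*}
For $j=1,2$ and all $t,t'$, Proposition \ref{prop:h}(i) and (ii) give
\[
|h(t)-h(t')|\le\cosh\tfrac{t-t'}2\le E_j(t)+E_j(t').
\]
Hence $\sup(h-E_j)\le\inf(h+E_j)$, and both pairs $(E_j,c_j)$ are admissible.

We claim that for all $t,t'$, with $x=\frac{t-t'}2$,
\begin{equation}\label{eq:key}
h(t)-h(t')\le\cosh(x+s)-\sinh s .
\end{equation}
The right side equals $\cosh x\cosh s+(\sinh x-1)\sinh s$. We distinguish three cases.
\begin{itemize}
\item If $x\ge b$, the right side is at least $\cosh x=\Theta(x)$. We conclude by Proposition \ref{prop:h}(ii).
\item If $0\le x\le b$, it is at least $\sqrt{\cosh^2x-(1-\sinh x)^2}=\Theta(x)$, and we conclude in the same way.
\item If $x<0$, the left side is at most $x$ by Proposition \ref{prop:h}(i). The tangent line to $\cosh$ at $b$ gives $\cosh(x+s)\ge x+s+\sqrt2-b$. It remains to note that $\sinh s-s<0.51<\sqrt2-b$ for $s\le1.4$.
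\end{itemize}
This proves \eqref{eq:key}. Now
\[
E_1(t)+E_2(t')=\cosh(x+s)\cosh\bigl(\tfrac{t+t'}2-m\bigr)\ge\cosh(x+s),
\]
so \eqref{eq:key} implies $c_1-c_2\le-\sinh s$. As $E_1(m)+E_2(m)=\cosh s$, we obtain
\[
w_{X_*}(\eta(m,s))\le\cosh^2s-\sinh^2s=1 .
\]

\medskip
\emph{Step 2: $s\ge1.4$.} Here $\sinh m\ge\tanh1.4>\sinh\frac34$, so $m>\frac34$. By Proposition \ref{prop:h}(i) and (iii), both functions
\[
g(t)=h(m+t)-h(m)\qquad\text{and}\qquad g(t)=h(m)-h(m-t)
\]
satisfy $|g(t)-\frac78t|\le\frac38|t|$. Set
\[
A=\frac{e^s}3>1.35,\qquad E(t)=A\cosh t+\tfrac78\sinh t,\qquad c=-A+\frac3{32A}.
\]
Since $A^2>\frac74$, we have $E''=E\ge\sqrt{A^2-49/64}\ge\frac34A$. Thus $E(t)\ge A+\frac78t+\frac38At^2$. For either choice of $g$, it follows that
\begin{align*}
E(t)-g(t)&\ge A-\tfrac38|t|+\tfrac38At^2\ge A-\frac3{32A}=-c,\\
E(t)+g(t)&\ge A-\tfrac{17}8|t|+\tfrac38At^2\ge A-\frac{289}{96A}\ge c .
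\end{align*}
The last inequality holds because $2A^2>3.6>\frac{298}{96}$. So $|g-c|\le E$ for both functions $g$. This means that the pairs
\[
\bigl(E(\,\cdot-m),\ h(m)+c\bigr)\qquad\text{and}\qquad\bigl(E(m-\cdot\,),\ h(m)-c\bigr)
\]
are admissible. Using $\sinh s\le\frac32A$, we conclude that
\begin{align*}
w_{X_*}(\eta(m,s))&\le2(A\cosh s+c\sinh s)\\
&=2\Bigl(Ae^{-s}+\frac{3\sinh s}{32A}\Bigr)\le2\Bigl(\frac13+\frac9{64}\Bigr)<1.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}(1)}

\begin{proof}
By homogeneity and \eqref{eq:functional}, the inequality reduces to showing that $\Lambda(\phi_X)\le C_*$ when $\omega(X)\le1$. The maps
\[
\phi(\theta)\mapsto-\phi(-\theta)\qquad\text{and}\qquad\phi(\theta)\mapsto\phi(\tfrac\pi2-\theta)
\]
generate a group of order $8$ that preserves both $\Lambda$ and the width. Since the width is a seminorm, averaging $\phi_X$ over this group gives a symmetric field of width at most $1$ with the same value of $\Lambda$. Proposition \ref{prop:upper} and \eqref{eq:Lambda} then give $\Lambda(\phi_X)\le C_*$.

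For $X_*$, formula \eqref{eq:Lambda}, the inequality just proved, and Proposition \ref{prop:extremal} give
\[
C_*\le\lambda_{X_*}(o)\le\lVert\dbar\HL(X_*)\rVert_\infty\le C_*\,\omega(X_*)\le C_* .
\]
So equality holds throughout. In particular $\omega(X_*)=1$, and $X_*$ is Zygmund.
\end{proof}

\begin{remark}
Let us justify the numerical bounds on $C_*$. The profile $k_0$ corresponds to $\phi=\frac12\sqrt{\sin2\theta}$ on $[0,\frac\pi2]$. Replacing $k$ by $k_0$ in \eqref{eq:Cstar} therefore gives
\[
G=\frac3\pi\int_0^{\pi/2}\sin^{3/2}\theta\,d\theta=\frac{\Gamma(1/4)}{2\sqrt\pi\,\Gamma(3/4)}=0.83462\ldots,
\]
which is Gauss's constant. Integrate by parts, use Lemma \ref{lem:k}(b), and substitute $\sigma=\sinh t$. This gives
\begin{align*}
0\le G-C_*&=\frac8\pi\int_{3b}^\infty\frac{k_0'-k'}{\cosh^3t}\,dt\le\frac8\pi\int_{3b}^\infty\frac{k_0'-\frac12}{\sinh^3t}\,dt\\
&\le\frac8\pi\int_7^\infty\Bigl(\frac1{2\sqrt{2\sigma}}-\frac7{2\sqrt{50}\,\sigma}\Bigr)\frac{d\sigma}{\sigma^3}<0.0016 .
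\end{align*}
Hence $0.833<C_*<0.835$.
\end{remark}

\section{Regularity of vector fields: estimating the width from above}\label{sec:reg}

For a holomorphic function $q$ on $\mathbb{B}^2$, set
\[
R_q(\theta)=2\operatorname{Re}\int_0^1(1-r)^2e^{2i\theta}q(re^{i\theta})\,dr
\]
whenever the integral converges. This is the classical Taylor formula for inverting a third derivative. For $t\ge0$, let $M_t(z)$ be the maximum of $\lambda_X$ on the hyperbolic circle of center $z$ and radius $t$.

\begin{lemma}\label{lem:ray}
For every $z\in\mathbb{B}^2$,
\begin{equation}\label{eq:maximal}
w_X(z)\le2\int_0^\infty e^{-t}M_t(z)\,dt .
\end{equation}
If this integral is finite for $z=o$, then $w_X(o)\le\max R_{q_X}-\min R_{q_X}$.
\end{lemma}

\begin{proof}
By (F3), we may take $z=o$, and we may assume that the integral is finite. Write $q=q_X$. With $r=\tanh(t/2)$, we have $e^{-t}dt=2(1+r)^{-2}dr$. So \eqref{eq:q} gives
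\begin{equation}\label{eq:dom}
\int_0^\infty e^{-t}M_t(o)\,dt=2\int_0^1(1-r)^2\max_{|z|=r}|q|\,dr .
\end{equation}
Let $\varrho<1$. Since $\int_0^1(1-r)^2r^{n-2}dr=2/(n^3-n)$, we have
\[
\sum_{|n|\ge2}\hat\phi(n)\varrho^{|n|}e^{in\theta}=2\operatorname{Re}\int_0^1(1-r)^2\varrho^2e^{2i\theta}q(\varrho re^{i\theta})\,dr .
\]
By the maximum principle and \eqref{eq:dom}, dominated convergence applies as $\varrho\to1$. Hence $\phi-R_q$ is the restriction of an affine function. By \eqref{eq:jensen}, $w_X(o)\le\max R_q-\min R_q$. Finally, $|R_q|$ is bounded by \eqref{eq:dom}.
\end{proof}

\subsection{Zygmund vector fields}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
\emph{Upper bound.} Let $\mathcal{Q}$ be the set of holomorphic functions $q$ on $\mathbb{B}^2$ with $(1-|z|^2)^2|q|\le1$. It is compact for locally uniform convergence. The map $(q,\theta)\mapsto R_q(\theta)$ is continuous on $\mathcal{Q}\times\Sone$ by dominated convergence, and
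\[
|R_q|\le2\int_0^1\frac{dr}{(1+r)^2}=1 .
\]
By (F3) and Lemma \ref{lem:ray}, $K_*$ is at most the maximum of $R_q(\theta_1)-R_q(\theta_2)$ over all $q\in\mathcal{Q}$ and all $\theta_1,\theta_2$.

Suppose that this maximum is $2$. After a rotation, we may assume that $\theta_1=0$. With $\zeta=e^{i\theta_2}$, the equality case gives
\[
q(r)=(1-r^2)^{-2}\qquad\text{and}\qquad\zeta^2q(r\zeta)=-(1-r^2)^{-2}\qquad(0\le r<1).
\]
The first identity implies $q(z)=(1-z^2)^{-2}$. The second, at $r=0$, implies $\zeta^2=-1$. It then reads $(1+r^2)^{-2}=(1-r^2)^{-2}$, which is false for $r>0$. So $K_*<2$.

\medskip
\emph{Lower bound.} Consider
\[
g(v)=\frac{2(1+v)}{(1-v)^2}-\frac1{1+v}+3v(1-v)^3=\sum_{j\ge0}g_jv^j .
\]
Its coefficients are $1,10,0,24,14$, followed by $g_j=4j+2-(-1)^j$ for $j\ge5$. They are all nonnegative. For $0\le s<1$,
\[
\frac1{(1-s)^2}-g(s^2)=\frac{s\,\bigl[\,2-3s(1-s)^2(1+s)^4(1-s^4)\,\bigr]}{(1+s)^2(1+s^2)} .
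\]
This is nonnegative, because $s(1-s)^2(1+s)^4$ attains its maximum on $[0,1]$ at $s=(1+2\sqrt2)/7$, where it equals $0.642\ldots<\frac23$. Hence
\[
|g(z^4)|\le g(|z|^4)\le(1-|z|^2)^{-2}.
\]
Define $X$ by
\[
\phi_X(\theta)=\frac12\sum_{j\ge0}g_j\nu_j\cos((4j+2)\theta),\qquad\nu_j=\frac8{(4j+1)(4j+2)(4j+3)} .
\]
The series converges absolutely, and $q_X(z)=g(z^4)$. So $\lVert\dbar\HL(X)\rVert_\infty=1$. Applying \eqref{eq:jensen} to the two coordinate diameters gives $w_X(o)\ge\sum g_j\nu_j$. Now
\[
\sum_j(4j+2)\nu_j=\pi,\qquad\sum_j(-1)^j\nu_j=4\int_0^1\frac{(1-r)^2}{1+r^4}\,dr=(\sqrt2-1)\pi .
\]
Therefore
\[
K_*\ge(2-\sqrt2)\pi+3(\nu_1-3\nu_2+3\nu_3-\nu_4)=1.904\ldots\qedhere
\]
\end{proof}

\subsection{Weil--Petersson vector fields}

We denote by $dA$ the hyperbolic area form, and by $B(z,T)$ the hyperbolic ball of center $z$ and radius $T$.

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
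(1) The left inequality follows from Theorem \ref{thm:optimal}(2). For the right one, note that $|q_X|^p$ is subharmonic. By \eqref{eq:q},
\[
\int_{|z|^2<1/2}\lambda_X^p\,dA\ge4\pi|q_X(0)|^p\int_0^{1/2}(1-x)^{2p-2}\,dx\ge\frac\pi p\,\lambda_X(o)^p .
\]
The disk $\{|z|^2<1/2\}$ has hyperbolic radius $\log(3+2\sqrt2)<\log6$. By (F3), the same estimate holds around every point, and so
\[
M_t(z)^p\le\frac p\pi\int_{B(z,\,t+\log6)}\lambda_X^p\,dA .
\]
A ball of radius $T$ has area at most $\pi e^T$. Fubini's theorem therefore gives
\[
\lVert M_t\rVert_p^p\le6p\,e^t\,\lVert\lambda_X\rVert_p^p .
\]
By \eqref{eq:maximal} and Minkowski's integral inequality,
\[
\lVert w_X\rVert_p\le2(6p)^{1/p}\lVert\lambda_X\rVert_p\int_0^\infty e^{-t(1-1/p)}\,dt=\frac{2p}{p-1}(6p)^{1/p}\lVert\lambda_X\rVert_p .
\]

To see that the order $(p-1)^{-1}$ is needed, take $\phi_X=\cos2\theta$. Then $\phi^+=1-2\eta_2^2$ and $\phi^-=2\eta_1^2-1$, so $w_X=2/\cosh\rho$. Also $\lambda_X=\frac32(1-|z|^2)^2$. Hence
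\[
\frac{\lVert w_X\rVert_p}{\lVert\lambda_X\rVert_p}=\frac43\Bigl(\frac{2p-1}{2(p-1)}\Bigr)^{1/p}\sim\frac2{3(p-1)}\qquad\text{as }p\to1 .
\]

(2) By \eqref{eq:q} and Parseval's formula,
\[
\lVert\lambda_X\rVert_2^2=2\pi\sum_{n\ge2}(n^3-n)|\hat\phi_X(n)|^2 .
\]
This is finite exactly when $\phi_X\in H^{3/2}(\Sone)$. We conclude by (1).

(3) If $X$ is Killing, then $w_X=0$. Conversely, $\phi^+-\phi^-$ is concave and nonnegative on the closed disk. So
\[
(\phi^+-\phi^-)(\eta)\ge(1-|\eta|)\,w_X(o),
\]
that is, $w_X\ge e^{-\rho}w_X(o)$. The function $e^{-\rho}$ does not belong to $L^p(\HH)$ for $p\le1$. Thus $w_X\in L^p(\HH)$ forces $w_X(o)=0$. By (F3), the same argument applies at every point, so $w_X\equiv0$. Theorem \ref{thm:optimal}(2) then gives $q_X\equiv0$, and $X$ is Killing.

Finally, if $X$ is smooth, then $q_X$ is bounded, and $\lambda_X\in L^1(\HH)$ by \eqref{eq:q}.
\end{proof}

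\end{document}
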